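\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\reals{{\mathbb R}}
\def\eps{\varepsilon}
\def\cT{{\mathcal T}}
\def\supp{\operatorname{supp}}

\begin{document}
\title{Sharp Concentration of Quasiextremals for a Radon-like Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{An operator}
Let $d\ge2$, write $x=(x',x_d)\in\reals^{d-1}\times\reals$, and consider
\[
Tf(x)=\int_{\reals^{d-1}}f(x'-t,x_d-|t|^2)\,dt .
\]
Call $x$ and $y$ incident if $y_d=x_d-|x'-y'|^2$. The quantity $\cT(E,F)=\langle T\chi_F,\chi_E\rangle$ measures the incidences between two sets. It obeys the classical inequality
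\begin{equation}\label{rwt}
\cT(E,F)\le C(|E||F|)^{d/(d+1)};
\end{equation}
see \cite{christ}. Two sets of finite positive measure form an \emph{$\eps$-quasiextremal} pair if $\cT(E,F)\ge\eps(|E||F|)^{d/(d+1)}$. We ask how strongly such a pair must concentrate.

\subsection{Dual pairs}
Take incident points $\bar x,\bar y$, an orthonormal basis $\{e_j\}$ of $\reals^{d-1}$, and positive numbers with $r_jr_j^\star=\rho$ for all $j$. The associated \emph{dual pair} is
\begin{align*}
B&=\{x:\ |\langle x'-\bar x',e_j\rangle|<r_j\ \forall j,\ \ \big|x_d-\bar y_d-|x'-\bar y'|^2\big|<\rho\},\\
B^\star&=\{y:\ |\langle y'-\bar y',e_j\rangle|<r^\star_j\ \forall j,\ \ \big|y_d-\bar x_d+|y'-\bar x'|^2\big|<\rho\}.
\end{align*}
These are the two projections of a ball in the sense of \cite{christ}. Christ's main theorem \cite[Theorem 1.2]{christ} provides an exponent $A$ such that every $\eps$-quasiextremal pair admits a dual pair with
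\begin{equation}\label{A}
|B|\le|E|,\quad |B^\star|\le|F|,\quad \cT(E\cap B,F\cap B^\star)\ge c\,\eps^A\cT(E,F).
\end{equation}
In its second formulation \cite[Theorem 1.3]{christ}, it provides $\delta>0$ such that
\begin{equation}\label{delta}
\cT(E,F)\le C(|E||F|)^{\frac d{d+1}}\sup_{|B|\le|E|,\,|B^\star|\le|F|}\Big(\frac{|E\cap B|}{|E|}\cdot\frac{|F\cap B^\star|}{|F|}\Big)^\delta .
\end{equation}
No values of $A$ or $\delta$ are given in \cite{christ}, which raises the problem of finding the best ones. Let $A_d$ be the infimum of the admissible $A$, and $\delta_d$ the supremum of the admissible $\delta$.

\subsection{Main results}
We prescribe the measures of $B$ and $B^\star$ exactly. For $\tau>0$ define
\[
\Theta_d(\eps,\tau)=\inf_{(E,F)}\ \sup_{|B|=\tau|E|,\ |B^\star|=\tau|F|}\frac{\cT(E\cap B,F\cap B^\star)}{\cT(E,F)},
\]
where $(E,F)$ ranges over the $\eps$-quasiextremal pairs. Here $0<\eps\le\eps_0$, with $\eps_0=\eps_0(d)$ small. Throughout the paper
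\[
\gamma=\frac{d+1}{d-1}.
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\eta>0$. There exist $c,C>0$ such that
\[
c\,\eps^{d+\eta}\tau^{2d/(d+1)}\le\Theta_d(\eps,\tau)\le C\eps^{d}\tau^{2d/(d+1)}\qquad\text{for }0<\tau\le\eps^\gamma .
\]
This range cannot be enlarged by a power of $\eps$, since $\Theta_d(\eps,\tau)\le C\eps^{d+1}\tau$ for all $\tau$.
\end{theorem}

In particular, some dual pair of relative size $\eps^\gamma$ satisfies
\[
\cT(E\cap B,F\cap B^\star)\ge c\,\eps^{d+1+\eta}\,\cT(B,B^\star).
\]
In the plane we determine $\Theta$ for every $\tau$.

\begin{theorem}\label{thm:plane}
Let $\eta>0$. There exist $c,C>0$ such that for all $\tau>0$,
\[
c\,\eps^\eta\le\frac{\Theta_2(\eps,\tau)}{\min\big(\eps^2\tau^{4/3},\ \eps^4\tau^{2/3},\ \eps^3\big)}\le C .
\]
\end{theorem}

\begin{corollary}\label{cor:A}
For every $d\ge2$,
\[
d+1\le A_d\le d+2+\frac2{d-1},\qquad\text{and}\qquad \frac{24}7\le A_2\le4 .
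\]
The upper bounds remain valid if \eqref{A} is strengthened by requiring $|B|=|E|$ and $|B^\star|=|F|$. For that stronger statement, the infimum of the admissible exponents in the plane is exactly $4$.
\end{corollary}

\begin{theorem}\label{thm:delta}
$\delta_2=\frac16$, and $\frac{d-1}{(d+1)^2}\le\delta_d\le\frac1{d+1}$ for every $d\ge2$.
\end{theorem}

If only one of the two sets is localized, the optimal exponent is attained in every dimension.

\begin{theorem}\label{thm:one}
Every $\eps$-quasiextremal pair admits a dual pair with $|B|=|E|$ and $|B^\star|\le|F|$ such that
\[
|E\cap B|\ge c\,\eps^{d+1}|E|,\qquad \cT(E\cap B,F)\ge c\,\eps^{d+1}\cT(E,F).
\]
In neither inequality can the exponent be lowered.
\end{theorem}

\section{Comments}

\subsection{Earlier work}
Christ's theorem was applied to the existence of extremizers in \cite{christ2}, and Stovall \cite{stovall} proved an analogue for the sphere. We know of no earlier explicit admissible values of $A$ or $\delta$. Apfelbaum and Sharir \cite{AS} found large complete bipartite subgraphs in dense incidence graphs of points and hyperplanes. Orponen and Yi \cite{OY} found large cliques in nearly extremal discretized planar configurations, under Katz--Tao spacing conditions. No spacing conditions are available here.

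\subsection{Method}
In suitable coordinates $E$ is a set of points and $F$ a set of hyperplanes. We cut the space of points into cells, and for each cell we cut the space of hyperplanes. This covers most approximate incidences by cliques. As the work is shifted from one cutting to the other, the bound on the number of cliques stays fixed, while their shape passes through the one required. An almost orthogonality lemma then replaces approximate incidences by exact ones. In the plane there is a further gain from thickening $E$ and $F$.

Several ingredients are borrowed. Cutting by a random sample goes back to Clarkson \cite{clarkson}, and covers of incidence graphs by complete bipartite graphs appear in \cite{BK}. Our cells are variants of the regions of Macbeath \cite{macbeath}. The separation of high and low frequencies is used for incidences in \cite{GSW}. The identity in \S\ref{sec:inflation} is a form of the Blaschke--Petkantschin formula, used as in \cite[\S6]{christ}. The two-ends reduction is due to Wolff \cite{wolff}, and our last example is a thickening of the grid of Elekes \cite{elekes}. We use \eqref{rwt}, but not \eqref{A} or \eqref{delta}.

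\subsection{What remains open}
We have not determined $A_d$ itself, nor $\Theta_d$ for $d\ge3$ and intermediate $\tau$. The natural guess $A_d=d+1$ is false for $d=2$, by Corollary~\ref{cor:A}, and is undecided for $d\ge3$. We do not know whether the factors $\eps^\eta$ can be removed.

\section{Normalizations}\label{sec:norm}

Let $n=d-1$. Replace $x$ by $(a,u)=(x',\frac12(|x'|^2-x_d))$ and $y$ by $(b,v)=(y',\frac12(y_d+|y'|^2))$. This changes measures by a harmless constant factor. Incidence becomes the vanishing of
\[
\phi(x,y)=u+v-a\cdot b,
\]
and $Tg(a,u)=\int g(b,a\cdot b-u)\,db$ is symmetric. Write $d\sigma=\delta_0(\phi)\,dx\,dy$ and $\cT(f,g)=\int f(x)g(y)\,d\sigma$. The last conditions defining $B$ and $B^\star$ now read $|\phi(x,\bar y)|<\rho/2$ and $|\phi(\bar x,y)|<\rho/2$. Note that
\begin{equation}\label{four}
\phi(x,y)-\phi(x,\bar y)-\phi(\bar x,y)+\phi(\bar x,\bar y)=-(a-\bar a)\cdot(b-\bar b).
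\end{equation}
Every statement has a \emph{dual}, obtained by interchanging $x$ and $y$.

The maps $(a,u;b,v)\mapsto(a+\alpha,u+h;\,b,v-h+\alpha\cdot b)$, their duals, and the maps $(a,u;b,v)\mapsto(Ma,u;M^{-T}b,v)$ with $|\det M|=1$ preserve $\phi$ and all measures. We call their compositions \emph{rigid}. The scalings $(\lambda a,\lambda\mu u;\mu b,\lambda\mu v)$ preserve quasiextremality and the family of dual pairs. They allow us to give $|E|$ and $|F|$ any values we like.

A \emph{$\rho$-block} is a product
\begin{multline*}
U\times U^\star=\{x:|M^{-1}(a-\bar a)|\le\sqrt\rho,\ |\phi(x,\bar y)|\le\rho\}\\
\times\{y:|M^{T}(b-\bar b)|\le\sqrt\rho,\ |\phi(\bar x,y)|\le\rho\},
\end{multline*}
where $\phi(\bar x,\bar y)=0$ and $|\det M|=1$. Rigid maps permute the $\rho$-blocks. By the polar decomposition of $M$, a $\rho$-block lies in $B\times B^\star$ for a dual pair in which $|B|=|B^\star|$ is any prescribed number $\ge C\rho^{(d+1)/2}$. Taking suprema over $\rho$-blocks, put
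\[
I(\rho)=\sup\cT(E\cap U,F\cap U^\star),\qquad \Pi(\rho)=\sup|E\cap U|\,|F\cap U^\star| .
\]

The set $\{|a|\le r,\ |b|\le s,\ |u|\le rs,\ |\phi|\le\rho\}$ is covered by
\begin{equation}\label{grid}
O\big((1+r/\sqrt\rho)^n(1+s/\sqrt\rho)^n(1+rs/\rho)\big)
\end{equation}
$C\rho$-blocks. To see this, scale to $\rho=1$ and take $M$ to be the identity. Given $(x,y)$, let $\bar a,\bar b,\bar u$ be integer points nearest to $a$, $b$ and $u-\bar b\cdot(a-\bar a)$, and use \eqref{four}. It follows that
\begin{equation}\label{doubling}
I(\rho')\gtrsim(\rho'/\rho)^dI(\rho)\qquad\text{for }\rho'\le\rho .
\end{equation}

Let $k$ be a finite measure on $\reals$. Plancherel's theorem, applied in the last variable and then in the others, shows that the operator with kernel $k(\phi(x,y))$ has $L^2$ norm at most
\begin{equation}\label{L2}
C\sup_\xi|\xi|^{-n/2}|\widehat k(\xi)| .
\end{equation}
Take $k=\delta_0-w^{-1}\psi(\cdot/w)$, where $\psi\in C_c^\infty(-1,1)$ and $\widehat\psi(\xi)=1+O(|\xi|^n)$. For $f,g\ge0$ this gives
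\begin{equation}\label{highlow}
\cT(f,g)\lesssim w^{-1}\iint_{|\phi|\le w}f(x)g(y)\,dx\,dy+w^{n/2}\|f\|_2\|g\|_2 .
\end{equation}

Let $D_R=[-R,R]^d$, where $R\ge2$. We write $X\lessapprox Y$ if $X\le C_\eta R^\eta Y$ for every $\eta>0$. Most of the paper is devoted to the following local statement.

\begin{proposition}\label{prop:local}
Let $E,F\subset D_R$ be Borel sets with $|E|,|F|\le1$ and $\cT(E,F)\ge\eps\ge1/R$. For all $\rho>0$, and with $C=C(d)$,
\begin{align}
I(\rho)&\gtrapprox\eps^{d+1}\min(\rho,\eps^{2/n})^d,&\Pi(C)&\gtrapprox\eps^{(d+1)\gamma}.\label{locald}\\
\intertext{If $d=2$, then}
I(\rho)&\gtrapprox\min(\eps^3\rho^2,\eps^5\rho,\eps^4),&\Pi(C)&\gtrapprox\eps^6.\label{local2}
\end{align}
\end{proposition}

Here $\eps\lesssim1$ by \eqref{rwt}, and we may always assume $R$ to be large.

\begin{remark}\label{rem:rescale}
Suppose that $E'\subset E$, $F'\subset F$, $0<m=\max(|E'|,|F'|)\le1$ and $\cT(E',F')\ge\eps'm$. Scale $(E',F')$ with $\lambda=\mu=m^{-1/(d+1)}$. The new sets have measures at most $1$, and their incidences have measure at least $\eps_1=\eps'm^{-1/\gamma}$. Hence $m\gtrsim(\eps')^\gamma$ by \eqref{rwt}. If $I_1,\Pi_1$ refer to the new sets, then
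\[
I(\rho)\ge m^{2d/(d+1)}I_1(m^{-2/(d+1)}\rho),\qquad \Pi(C)\ge m^2\,\Pi_1(C).
\]
Substitution shows that each of the four bounds in Proposition~\ref{prop:local}, for the new sets with parameter $\eps_1$, implies the same bound for $(E,F)$ with parameter $\eps'$.
\end{remark}

\section{Inflation and localization}\label{sec:inflation}

In the two lemmas of this section $|E|,|F|\le1$ and $\cT(E,F)\ge\eps$, with $0<\eps\le\frac12$. At the cost of halving $\eps$, we may take $E,F$ to be bounded Borel sets.

\begin{lemma}\label{lem:inflation}
There is a dual pair with $\rho\sim\eps^{2/n}$, $|B|=1$, $|B^\star|\le1$ and $|E\cap B|\gtrsim\eps^{d+1}$.
\end{lemma}

\begin{proof}
Let $w=c_1\eps^{2/n}$ with $c_1$ small, and $f(a,u)=w^{-1}\int_{-w}^w\chi_E(a,u+h)\,dh$. By \eqref{highlow}, $\int_FTf\ge c\eps$. So $F_1=\{y\in F:Tf(y)\ge c\eps/2\}$ satisfies $\int_{F_1}(Tf)^d\gtrsim\eps^d$.

Let $d\mu_y=f(a,a\cdot b-v)\,da$, a measure of mass $Tf(y)$. The map $y\mapsto(a_i\cdot b-v)_{i=0}^n$ has Jacobian $\Delta=|\det(a_1-a_0,\dots,a_n-a_0)|$. Therefore
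\[
\int\!\!\int\Delta\;d\mu_y(a_0)\cdots d\mu_y(a_n)\,dy=\|f\|_1^d\le2^d .
\]
Thus for some $y\in F_1$ we have $\mathbb E\Delta\lesssim\eps^{-d}$, when the $a_i$ are independent with law $\mu_y/Tf(y)$.

Draw one more point $a_d$. With probability at least $1/(d+1)$, the simplex $a_0,\dots,a_n$ has the largest volume among those with vertices in $\{a_0,\dots,a_d\}$. In that event $a_d\in a_0+\sum_{i=1}^n[-1,1](a_i-a_0)$, by Cramer's rule. Markov's inequality now yields a parallelepiped of volume $O(\eps^{-d})$ and $\mu_y$-measure $\gtrsim\eps$. By John's theorem it lies in a rectangle $K$ of comparable volume. Hence
\[
|E\cap\{x:a\in K,\ |\phi(x,y)|<w\}|\gtrsim\eps w .
\]
Since $\eps^{-d}w\gtrsim1$, we can cover $K$ by $O(\eps^{-d}w)$ rectangles of volume $1/(2w)$. One of them gives a set $B$ as required, with $\rho=2w$. Finally $|B^\star|\sim w^{d+1}$, which is at most $1$ if $c_1$ is small.
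\end{proof}

The inequalities of Theorem~\ref{thm:one} follow. Normalize so that $|E|=|F|=1$, replace $E$ by $\{x\in E:T\chi_F(x)\ge\frac12\cT(E,F)\}$, and apply the lemma.

\begin{lemma}\label{lem:localize}
Let $\eta>0$. After a rigid map, there are $R\le\eps^{-C(\eta)}$ and sets $E'\subset E\cap D_R$, $F'\subset F\cap D_R$ of positive measure such that
\[
\cT(E',F')\gtrsim\eps^{1+\eta}\max(|E'|,|F'|).
\]
\end{lemma}

\begin{proof}
Delete the points of $E$ where $T\chi_F<\eps/4$ and the points of $F$ where $T\chi_E<\eps/4$. Repeat, and pass to the limit by dominated convergence. The incidences lost have measure at most $\eps/2$. So we may assume that $T\chi_F\ge\eps/4$ on $E$, that $T\chi_E\ge\eps/4$ on $F$, and that $\cT(E,F)\ge\eps/2$. By Lemma~\ref{lem:inflation} and a rigid map, $|E\cap D_{R_0}|\gtrsim\eps^{d+1}$ for some $2\le R_0\le\eps^{-C}$.

Let $R'\ge2R$. If $y\notin D_{R'}$ is incident to a point of $D_R$, then $|b|\gtrsim R'/R$, and so $T\chi_{D_R}(y)\lesssim R^d/R'$. Put $R_{j+1}=C_1\eps^{-d-2}R_j^d$ with $C_1$ large, and $m_j=|E\cap D_{R_j}|+|F\cap D_{R_j}|$. Then
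\[
2\cT(E\cap D_{R_{j+1}},F\cap D_{R_{j+1}})\ge\tfrac14\eps m_j-O(\eps^{d+2}/C_1)\ge\tfrac18\eps m_j .
\]
Since $\eps^{d+1}\lesssim m_j\le2$, some $j\le(d+1)/\eta$ satisfies $m_{j+1}\lesssim\eps^{-\eta}m_j$. Take $R=R_{j+1}$.
\end{proof}

We can now deduce the remaining positive results from Proposition~\ref{prop:local}. By Lemma~\ref{lem:localize} and Remark~\ref{rem:rescale}, the bounds \eqref{locald} and \eqref{local2} hold without the hypothesis $E,F\subset D_R$, with a loss of $c_\eta\eps^\eta$ for any $\eta>0$.

Normalize so that $|E|=|F|=1$. The bounds increase with $\eps$, so we may take $\eps\sim\cT(E,F)$. Choosing $\rho=c\tau^{2/(d+1)}$ gives the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:plane}. The case $\tau=1$ gives the upper bounds in Corollary~\ref{cor:A}, because $d+2d/n=d+2+\frac2{d-1}$.

For Theorem~\ref{thm:delta}, normalize instead so that $|E|=|F|=V$. Here $V$ is a fixed integer, so large that every $C$-block lies in a dual pair with $|B|=|B^\star|=V$. Split each set into $V$ parts of measure $1$, and apply the bounds for $\Pi(C)$ to the pair of parts having the most incidences. This gives $\delta_d\ge1/((d+1)\gamma)$ and $\delta_2\ge\frac16$.

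All bounds in the opposite direction are proved in \S\ref{sec:examples}.

\section{Cells}

Write $D=D_R$ and fix $w\in[R^{-C},R^C]$. A \emph{list} is a finite family of points $y_j$ with $|y_j|\le R^C$, which includes $d$ points of the form $y_0,\ y_0+R^{-C}e_i$ $(1\le i\le n)$. Here $e_1,\dots,e_d$ is the standard basis. Define
\[
\ell_{x,y}(\xi)=\frac{\phi(x+\xi,y)-\phi(x,y)}{w+|\phi(x,y)|},\qquad\|\xi\|_x=\max_j|\ell_{x,y_j}(\xi)| .
\]
For $x\in D$ this norm agrees with the Euclidean norm up to a factor $R^{O(1)}$. It varies slowly: if $\|\tilde x-x\|_x\le t<1$, then
\begin{equation}\label{slow}
(1-t)\|\xi\|_{\tilde x}\le\|\xi\|_x\le(1+t)\|\xi\|_{\tilde x}.
\end{equation}

Let $c_0=1/(100d)$. Choose a maximal family of sets $P=\{x:\|x-x_P\|_{x_P}\le c_0\}$, with $x_P\in D$, whose concentric dilates $\frac16P$ are disjoint. These are the \emph{cells} of the list. By \eqref{slow} and comparison of volumes, the sets $\frac12P$ cover $D$, and each $2P$ meets $O(1)$ of the sets $2P'$. Each cell contains the vertical segment $x_P+[-c_0w,c_0w]e_d$.

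\begin{lemma}\label{lem:count}
A list of $q$ points has $\lessapprox q^d$ cells. Given two lists of at most $q$ points, there are $\lessapprox q^d$ pairs of cells, one from each list, which meet within $D$.
\end{lemma}

\begin{proof}
Given $P$, choose $d$ of the functionals $\ell_{x_P,y_j}$ with the largest absolute determinant. The others are combinations of these with coefficients in $[-1,1]$. So $|P|$ is at least a constant times the reciprocal of that determinant, and
\[
1\lesssim\sum_{\#J=d}\ \int_{\frac16P}\frac{|\det(\nabla_x\phi(x,y_j))_{j\in J}|}{\prod_{j\in J}(w+|\phi(x,y_j)|)}\,dx .
\]
Sum over $P$. Using $(\phi(x,y_j))_{j\in J}$ as variables, we see that each $J$ contributes $O(\log^dR)$. This proves the first assertion.

The norm of the union of two lists dominates the norm of either. By \eqref{slow} and comparison of volumes, a cell of the union meets $O(1)$ cells of either list. The second assertion follows from the first.
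\end{proof}

Say that $y$ \emph{crosses} $P$ if $|\phi(\cdot,y)|\le w$ at one point of $P$ and $|\phi(\cdot,y)|>3w$ at another.

\begin{lemma}\label{lem:cross}
Let $Z\subset\{|y|\le R^C\}$ contain a ball of radius $R^{-C}$. Let $\mu,\nu$ be finite positive measures, with $\nu$ carried by $Z$. For each integer $q\ge1$ there is a list of at most $q+d$ points of $Z$ whose cells satisfy
\[
\sum_P\mu(P)\,\nu\{y\text{ crosses }P\}\lesssim\|\mu\|\|\nu\|/q .
\]
\end{lemma}

\begin{proof}
We may assume that $\|\nu\|=1$. Take the $d$ required points in $Z$, together with independent points $y_1,\dots,y_q$ of law $\nu$. Call $(x,y)$ \emph{tame} if $\ell_{x,y}$ is a combination of at most $d$ of the $\ell_{x,y_j}$, with coefficients in $[-1,1]$. Among any $q+1$ linear functionals on $\reals^d$, at most $d$ fail to be such a combination of the others: choose a basis of their span with maximal determinant. By exchangeability, if $x$ is fixed and $y$ has law $\nu$, then $(x,y)$ fails to be tame with probability at most $d/(q+1)$. Fix a sample for which these failures have $\mu\times\nu$-measure at most $d\|\mu\|/q$.

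Suppose that $x\in P$ and that $(x,y)$ is tame. For $\tilde x\in P$ we have $\|\tilde x-x\|_x\le4c_0$, so
\[
|\phi(\tilde x,y)-\phi(x,y)|\le\tfrac14(w+|\phi(x,y)|).
\]
If $|\phi(\cdot,y)|\le w$ somewhere on $P$, then $|\phi(x,y)|\le\frac53w$, and hence $|\phi(\cdot,y)|\le\frac73w$ on $P$. Thus $y$ does not cross $P$. The bounded overlap of the cells completes the proof.
\end{proof}

\section{Almost orthogonality}

Let $P$ be a cell, and let $S$ be an affine function of $x$ with $|S|\le3$ on $P$. Because $P$ contains a vertical segment of length $2c_0w$, the constant $S_u=\partial_uS$ is $O(1/w)$. Define a vector field $V_S$ in the variable $y$ by
\begin{equation}\label{V}
V_S\phi(x,y)=w\big(S(x)-S_u\phi(x,y)\big)\qquad\text{for all }x .
\end{equation}
This is possible because the right side is affine in $a$ and independent of $u$. The field equals a constant vector minus $wS_u\,y$, so its divergence is a bounded constant.

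A smooth function $m(y)$ is \emph{adapted} to $P$ if $|V_S^jm|\le C_j$ for all $j\ge0$ and all such $S$. Products of adapted functions are adapted. We need two examples.

First, fix a smooth $\beta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,9]$ and supported in $[0,10]$. Put
\[
\beta_P(y)=\beta\Big(w^{-2}|P|^{-1}\int_P\phi(x,y)^2\,dx\Big).
\]
By \eqref{V}, $|V_S^j\phi|\lesssim w+|\phi|$ for $x\in P$, so $\beta_P$ is adapted to $P$. On a convex body, the supremum of an affine function is controlled by its quadratic mean. Hence $|\phi|\lesssim w$ on $P\times\supp\beta_P$, and $|y|\le R^{O(1)}$ on $\supp\beta_P$. Moreover
\begin{equation}\label{crossing}
x\in P,\quad|\phi(x,y)|\le w,\quad\beta_P(y)\ne1\quad\Longrightarrow\quad y\text{ crosses }P .
\end{equation}

Second, let $\{Q\}$ be the dual cells of a list of points \emph{of $P$}. By \eqref{slow} and John's theorem there are smooth $\psi_Q\ge0$, supported in $Q$, with $\sum\psi_Q\le1$ everywhere, $\sum\psi_Q=1$ on $D$, and
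\[
|\nabla^j\psi_Q(y)[\xi,\dots,\xi]|\le C_j\|\xi\|_y^j .
\]
Since the list lies in $P$, \eqref{V} gives $\|V_S(y)\|_y\lesssim1$. The derivative of $V_S$ is a bounded multiple of the identity. So each $\psi_Q$ is adapted to $P$.

Fix a Schwartz function $k$ on $\reals$ with $\widehat k\in C_c^\infty(\reals\setminus\{0\})$, and let $k_t=t^{-1}k(\cdot/t)$.

\begin{lemma}\label{lem:orth}
Let $\eta>0$ and $0<t\le R^{-\eta}w$. For each cell $P$ of a list, let $m_P(x,y)$ be supported in $P\times\{|y|\le R^C\}$, with $m_P(x,\cdot)$ adapted to $P$ uniformly in $x$ and $P$. Let $L_P$ be the operator with kernel $m_P\,k_t(\phi)$. If $\|L_P\|_{2\to2}\lesssim t^{n/2}$ for every $P$, then $\|\sum_PL_P\|_{2\to2}\lesssim_\eta t^{n/2}$.
\end{lemma}

\begin{proof}
Let the operators act on functions of $x$, and expand $\|\sum_PL_P(f\chi_P)\|_2^2$. The terms with $2P\cap2P'\ne\emptyset$ contribute $O(t^n\|f\|_2^2)$. For the other terms we shall show that
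\begin{equation}\label{kernel}
\Big|\int k_t(\phi(x,y))\overline{k_t(\phi(\tilde x,y))}\,m_P(x,y)\overline{m_{P'}(\tilde x,y)}\,dy\Big|\le C_jR^{C}t^{-2}(t/w)^j
\end{equation}
for all $j$, all $x\in P$ and all $\tilde x\in P'$. This suffices, because $t/w\le R^{-\eta}$, while the number and the volumes of the cells are $R^{O(1)}$.

Choose a nonconstant affine function which is $\le0$ on $2P$ and $\ge0$ on $2P'$. Normalize it so that its values $-\alpha,\alpha'$ at the two centers satisfy $\alpha+\alpha'=1$. By central symmetry, it maps $P$ into $[-\frac32\alpha,-\frac12\alpha]$ and $P'$ into $[\frac12\alpha',\frac32\alpha']$. Subtract its value at $x$. The resulting function $S$ satisfies
\[
|S|\le3\text{ on }P\cup P',\qquad S(x)=0,\qquad S(\tilde x)\ge\tfrac12 .
\]
Write $p=\phi(x,y)$ and $\tilde p=\phi(\tilde x,y)$. Then $V_Sp=-wS_up$, so $|V_S^jk_t(p)|\le C_j/t$. On the other hand $V_S\tilde p=w(S(\tilde x)-S_u\tilde p)$.

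Insert a smooth cutoff in the variable $\tilde p/w$, equal to $1$ on a fixed neighborhood of $0$ and supported where $|S_u\tilde p|\le\frac14$. The complementary part satisfies \eqref{kernel} by the decay of $k$. Let $k^{(-j)}$ be the Schwartz function whose $j$th derivative is $k$. On the support of the cutoff,
\[
k(\tilde p/t)=\Big(\frac tw\cdot\frac1{S(\tilde x)-S_u\tilde p}\,V_S\Big)^jk^{(-j)}(\tilde p/t).
\]
Integrate by parts $j$ times. Since $m_P$ and $m_{P'}$ are adapted, we obtain \eqref{kernel}.
\end{proof}

\section{Merging the two cuttings}

\begin{proposition}\label{prop:cover}
Let $f,g\ge0$ be $L^2$ functions supported in $D$, with $\|f\|_1,\|g\|_1\lesssim1$. Let $R^{-C}\le w\le R^C$ and $2\le N\le R^C$. Then $D\times D$ is covered by $\lessapprox N^d$ $Cw$-blocks and three Borel sets $X,X^\star,Y$ with the following properties.

For each $y$, the coordinates $a$ of the points $x$ with $(x,y)\in X$ lie in $\lessapprox1$ convex sets of volume $O(w^{n/2})$. The dual statement holds for $X^\star$. Finally
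\begin{align}
\iint_{Y\cap\{|\phi|\le w\}}f(x)g(y)\,dx\,dy&\lessapprox N^{-1},\label{Ynear}\\
\int_Yf(x)g(y)\,d\sigma&\lessapprox(Nw)^{-1}+w^{n/2}\|f\|_2\|g\|_2 .\label{Yexact}
\end{align}
\end{proposition}

\begin{proof}
We may assume that $N=2^J$. Put $d\mu=f\,dx$ and $d\nu=g\,dy$.

\emph{Construction at level $i$.} Let $0\le i\le J$. Apply Lemma~\ref{lem:cross} with $Z=D$ and $q=2^i$, and partition $D$ into Borel sets $D^P\subset P$. Let $\mu_P$ be the restriction of $\mu$ to $D^P$, and $\nu_P$ the restriction of $\nu$ to the points which cross $P$. Apply the dual of Lemma~\ref{lem:cross} to these two measures, with $Z=P$ and $q=N2^{-i}$. This gives a family $\mathcal Q_P$ of dual cells. Define
\[
G_i(x,y)=\sum_P\chi_{D^P}(x)\Big[\beta_P(y)+(1-\beta_P(y))\sum_{Q\in\mathcal Q_P}\psi_Q(y)\beta_Q(x)\Big].
\]
Then $0\le G_i\le1$, and on $D\times D$,
\[
1-G_i=\sum_P\sum_{Q\in\mathcal Q_P}\chi_{D^P}(x)(1-\beta_P(y))\psi_Q(y)(1-\beta_Q(x)).
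\]
Let $Y$ be the subset of $D\times D$ where some $G_i$ vanishes. Thus $\chi_Y\le\sum_i(1-G_i)$, a sum of $O(\log R)$ terms.

\emph{The bounds for $Y$.} By \eqref{crossing} and its dual,
\begin{equation}\label{Gnear}
\begin{split}
\iint_{|\phi|\le w}(1-G_i)\,d\mu\,d\nu&\le\sum_P\sum_{Q\in\mathcal Q_P}\nu_P(Q)\,\mu_P\{x\text{ crosses }Q\}\\
&\lesssim\frac{2^i}N\sum_P\|\mu_P\|\|\nu_P\|\lesssim\frac1N .
\end{split}
\end{equation}
This proves \eqref{Ynear}.

Next fix $\eta>0$ and let $t_0=R^{-\eta}w$. Choose $\psi$ with $\widehat\psi\in C_c^\infty$ equal to $1$ near $0$, let $k=2\psi(2\,\cdot)-\psi$, and decompose
\[
\delta_0=t_0^{-1}\psi(\cdot/t_0)+\sum_{j\ge0}k_{2^{-j}t_0}.
\]
We may insert this into $\int(1-G_i)fg\,d\sigma$ by \eqref{L2}, since $G_i$ is a finite sum of products of bounded functions of $x$ and of $y$. The first term, evaluated at $\phi$, is $O\big(R^\eta w^{-1}(\chi_{|\phi|\le w}+N^{-1})\big)$. By \eqref{Gnear} it contributes $O(R^\eta/(Nw))$.

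Let $t\le t_0$. By \eqref{L2}, each kernel $\psi_Q(y)\beta_Q(x)k_t(\phi)$ defines an operator of norm $O(t^{n/2})$. So does their sum over $Q\in\mathcal Q_P$, by the dual of Lemma~\ref{lem:orth}. Hence so does the term of $G_ik_t(\phi)$ indexed by $P$. The bracket in the definition of $G_i$ is adapted to $P$, uniformly in $x$, because the cells $Q$ have bounded overlap. A second application of Lemma~\ref{lem:orth} shows that $G_ik_t(\phi)$, and therefore $(1-G_i)k_t(\phi)$, defines an operator of norm $O(t^{n/2})$. Summation over $t$ gives \eqref{Yexact}.

\emph{The blocks.} The \emph{cliques} of level $i$ are the nonempty sets
\[
D^P\times(D\cap\supp\beta_P)\qquad\text{and}\qquad(D^P\cap\supp\beta_Q)\times(D\cap Q),\quad Q\in\mathcal Q_P .
\]
On each of them $|\phi|\lesssim w$. Every point of $(D\times D)\setminus Y$ lies in a clique of every level.

Attach to each clique the closed convex hull $K\subset\reals^n$ of the differences $a-\tilde a$ occurring in it, together with a very small ball about $0$. By \eqref{four}, all differences $b-\tilde b$ in the clique lie in $CwK^\circ$, where $K^\circ$ is the polar body. Recall that $|K||K^\circ|\sim1$. Call the clique \emph{long} if $|K|\ge w^{n/2}$, and \emph{short} otherwise.

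Let $X$ be the union of the short cliques of level $0$, and $X^\star$ the union of the long cliques of level $J$. At level $0$ there are $\lessapprox1$ cells $P$, so each $y$ occurs in $\lessapprox1$ cliques. At level $J$ each $\mathcal Q_P$ has $\lessapprox1$ cells, so each $x$ occurs in $\lessapprox1$ cliques. Thus $X$ and $X^\star$ have the stated properties.

A point outside $X\cup X^\star\cup Y$ lies, for some $i$, in a long clique of level $i$ and in a short clique of level $i+1$. Apply Lemma~\ref{lem:count} to the two families of cells $P$, and then to the two families of dual cells belonging to each intersecting pair. It shows that these two levels have $\lessapprox2^{id}(N2^{-i})^d=N^d$ intersecting pairs of cliques.

It remains to place the intersection of a long and a short clique in a $Cw$-block. Let $K_0,K_1$ be their convex bodies. By continuity, some Minkowski combination $K=(1-\lambda)K_0+\lambda K_1$ has volume $w^{n/2}$. We have $K\supset K_0\cap K_1$ and $K^\circ\supset K_0^\circ\cap K_1^\circ$. So the intersection is a product set on which $|\phi|\lesssim w$, $a-\tilde a\in K$ and $b-\tilde b\in CwK^\circ$. Take $M$ from the John ellipsoid of $K$. Take for $(\bar x,\bar y)$ any point of the intersection, with $\bar v$ changed by $O(w)$ so that $\phi(\bar x,\bar y)=0$. The resulting $Cw$-block contains the intersection.
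\end{proof}

\begin{proof}[Proof of \eqref{locald}]
Fix $\eta>0$ and apply Proposition~\ref{prop:cover} with
\[
f=\chi_E,\qquad g=\chi_F,\qquad w=R^{-\eta}\eps^{2/n},\qquad N=\frac{R^\eta}{\eps w}=R^{2\eta}\eps^{-\gamma}.
\]
The part of $E\times F$ in $X\cup X^\star\cup Y$ has $\sigma$-measure $\lessapprox R^{-\eta/2}\eps$. Hence for large $R$ the blocks carry at least $\eps/2$, and $I(Cw)\gtrapprox\eps N^{-d}=R^{-d\eta}\eps^{d+1}w^d$. Now use \eqref{doubling} and the monotonicity of $I$.

By \eqref{highlow}, $(E\times F)\cap\{|\phi|\le w\}$ has Lebesgue measure $\gtrsim\eps w$. Its part in $X\cup X^\star\cup Y$ has measure $\lessapprox R^{-\eta/2}\eps w$. Hence $\Pi(Cw)\gtrapprox\eps wN^{-d}\ge N^{-d-1}$. Since $\eta$ is arbitrary, \eqref{locald} follows.
\end{proof}

\section{Thickening in the plane}

We now prove \eqref{local2}. Let $d=2$ and fix a small $\eta>0$, on which constants may depend. It suffices to obtain \eqref{local2} with a loss of $R^{O(\eta)}$.

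\subsection{Two ends}
An \emph{$(r,s)$-box} is an image of $\{|a|\le r,|u|\le rs\}\times\{|b|\le s,|v|\le rs\}$ under a rigid map. Consider all $r,s\le R$ and all $E'\subset E$, $F'\subset F$ of positive measure such that $E'\times F'$ lies in an $(r,s)$-box. Choose them to maximize, up to a factor of $2$,
\[
H=(rs)^{-\eta}\,h,\qquad\text{where }h=\frac{\cT(E',F')}{|E'|+|F'|}.
\]
Since $h\le2\min(r,s)$, we have $H\lesssim h^{1-2\eta}$, and the supremum is finite. Comparison with $(E,F)$ gives $H\gtrsim R^{-2\eta}\eps$, so that $h\gtrsim R^{-O(\eta)}\eps$.

By Remark~\ref{rem:rescale} we may replace $(E,F)$ by the rescaled pair $(E',F')$. Thus we assume that $|E|,|F|\le1$, that $\cT(E,F)=\eps$, and that $E\times F$ lies in the $(r,s)$-box centered at the origin. All of $r,s,\eps$ lie between fixed powers of $R$. Replacing $R$ by a fixed power does not change the meaning of $\lessapprox$.

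We claim that for any measurable family of intervals $J(y)$ of length $\kappa r$,
\begin{equation}\label{twoends}
\sigma\{(x,y)\in E\times F:\ a\in J(y)\}\lesssim\kappa^\eta\eps .
\end{equation}
We may assume that $\kappa\le\frac12$. Let $a_j=j\kappa r$ and $u_l=l\kappa rs$. Partition $F$ into sets $F_{jl}$ by choosing $a_j$ nearest to the midpoint of $J(y)$, and then $u_l$ nearest to $a_jb-v$. Put
\[
E_{jl}=E\cap\{|a-a_j|\le\kappa r,\ |u-u_l|\le2\kappa rs\}.
\]
The incidences in \eqref{twoends} lie in the products $E_{jl}\times F_{jl}$, each of which lies in a $(2\kappa r,s)$-box. By maximality, $\cT(E_{jl},F_{jl})\lesssim\kappa^\eta\eps(|E_{jl}|+|F_{jl}|)/(|E|+|F|)$. The $E_{jl}$ have bounded overlap, and \eqref{twoends} follows. The dual statement holds for intervals of length $\kappa s$.

There is a complementary bound. For any bounded $E',F'$ and $\ell>0$, there is a measurable family of intervals $J(x)$ of length $2\ell$ with
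\begin{equation}\label{crofton}
\sigma\{(x,y)\in E'\times F':\ b\notin J(x)\}\le(2|E'|/\ell)^{1/2}|F'| .
\end{equation}
Indeed, let $F'_x=\{b:(b,ab-u)\in F'\}$. Center $J(x)$ at a median of $F'_x$, and let $\alpha(x)=|F'_x\setminus J(x)|$. The map $(a,u)\mapsto(ab-u,a\tilde b-u)$ has Jacobian $|b-\tilde b|$, so
\[
\frac\ell2\int\alpha^2\,dx\le\int\!\!\int_{F'_x}\int_{F'_x}|b-\tilde b|\,db\,d\tilde b\,dx=|F'|^2 .
\]
Now \eqref{crofton} follows from the Cauchy--Schwarz inequality.

Combine \eqref{crofton} with the dual of \eqref{twoends}, taking $\ell$ to be a small multiple of $s$. This gives $s\lesssim\eps^{-2}$. Also $\eps\le2s|E|$. By symmetry,
\begin{equation}\label{rs}
\eps\lesssim r,s\lesssim\eps^{-2}.
\end{equation}

\subsection{A stopping time}
By \eqref{doubling} and monotonicity, it suffices to prove that
\begin{equation}\label{goal}
I(C\rho)\gtrsim R^{-O(\eta)}\eps^5\rho\quad\text{for }\eps^2\lesssim\rho\lesssim\eps^{-1},\qquad\Pi(C)\gtrsim R^{-O(\eta)}\eps^6 .
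\end{equation}
For the second bound we always take $\rho=1$. Put $\tilde r=r/\sqrt\rho$, $\tilde s=s/\sqrt\rho$, and
\[
\theta=R^{-\eta}\eps\rho^{-1/2}<1,\qquad w_*=\tfrac16\rho\min(1,\tilde r)\min(1,\tilde s),\qquad N=\frac{R^\eta}{\eps\theta\rho}.
\]
Note that $N^2=R^{4\eta}\eps^{-4}\rho^{-1}$.

For $w=2^{-j}w_*$, $j\ge0$, use nested dyadic grids of $(w/s)\times w$ rectangles in the $x$-plane and $(w/r)\times w$ rectangles in the $y$-plane. In this section $P$ denotes a maximal rectangle of the first kind with $|E\cap P|>\theta^2|P|$, and $w_P$ is its height. Define $Q$ and $w_Q$ in the same way from $F$. These rectangles partition $E$ and $F$ up to null sets. If $w_P<w_*$, then $|E\cap P|\le4\theta^2|P|$, and similarly for $Q$.

The width of $P$ is at most $\min(r,\sqrt\rho)$, and that of $Q$ is at most $\min(s,\sqrt\rho)$. So $|a|\le2r$ and $|b|\le2s$ on $P\times Q$, and $\phi$ oscillates there by at most $3(w_P+w_Q)$.

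Call an incidence $(x,y)\in(E\cap P)\times(F\cap Q)$ \emph{light} if
\[
T\chi_{E\cap P}(y)\le\frac{\Lambda|E\cap P|}{\theta w_P}\qquad\text{and}\qquad T\chi_{F\cap Q}(x)\le\frac{\Lambda|F\cap Q|}{\theta w_Q},
\]
where $\Lambda$ is a large constant. Let $\lambda(P,Q)$ be the $\sigma$-measure of the light incidences in $P\times Q$. Then
\begin{equation}\label{light}
\lambda(P,Q)\le\frac{\Lambda|E\cap P||F\cap Q|}{\theta\max(w_P,w_Q)} .
\end{equation}

\begin{lemma}\label{lem:light}
If $\Lambda=\Lambda(\eta)$ is large enough, then $\sum_{P,Q}\lambda(P,Q)\ge\eps/2$.
\end{lemma}

\begin{proof}
Let $F_P$ be the set of $y\in F$ violating the first condition for $P$. Then
\[
|F_P|\le\frac{\theta w_P}{\Lambda|E\cap P|}\,\cT(E\cap P,F).
\]
Apply \eqref{crofton} to $(E\cap P,F_P)$ with $\ell=\kappa s$. Since $|E\cap P|\ge\theta^2w_P^2/s$, its right side is at most $(2/\kappa)^{1/2}\Lambda^{-1}\cT(E\cap P,F)$. The rectangles $P$ are disjoint, so the intervals obtained form a single family $J(x)$. By the dual of \eqref{twoends},
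\[
\sum_P\cT(E\cap P,F_P)\lesssim(\kappa^\eta+\kappa^{-1/2}\Lambda^{-1})\,\eps .
\]
Choose $\kappa$ and then $\Lambda$ to make this sum at most $\eps/4$. The second condition is treated in the same way.
\end{proof}

Let $P^+$ be the set of points within vertical distance $6w_P$ of $P$, and define $Q^+$ similarly. Suppose that a $C\rho$-block meets $P^+\times Q^+$. Then $|\bar b|\lesssim s+\sqrt\rho$, so $\phi(\cdot,\bar y)$ oscillates by $O(\rho)$ on $P^+$. The dual statement holds on $Q^+$. Consequently
\begin{equation}\label{engulf}
P^+\times Q^+\text{ lies in the concentric $C'\rho$-block.}
\end{equation}
This, and the bound on the oscillation of $\phi$, apply equally to any two grid rectangles which meet $E$ and $F$ respectively.

By Lemma~\ref{lem:light}, one of the following two cases occurs.

\subsection{Small rectangles}
Suppose that the pairs with $w_P,w_Q<w_*$ contribute at least $\eps/4$ to $\sum\lambda(P,Q)$. Summing only over rectangles of height less than $w_*$, put
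\[
f=\theta^2\sum\chi_{P^+},\qquad g=\theta^2\sum\chi_{Q^+}.
\]
For $h\ge0$ we have $\int_{P^+}h\lesssim\int_P\mathcal Mh$, where $\mathcal M$ is the Hardy--Littlewood maximal operator in the variable $u$. Also $\sum|P|\le\theta^{-2}$. By duality, $\|f\|_p,\|g\|_p\lesssim_p\theta^{2-2/p}$ for $1\le p<\infty$. In particular, the parts of $f$ and $g$ where they exceed $R^{\eta/2}\theta^2$ have $L^2$ norms smaller than any power of $1/R$. By Schur's test these parts are negligible below.

Suppose that $\lambda(P,Q)>0$ and, say, $w_P\ge w_Q$. Then $|\phi|\le6w_P$ on $P\times Q$, so $\sigma(P^+\times Q^+)\ge|P||Q|/w_P$. By \eqref{light}, $\lambda(P,Q)\lesssim\theta^3\sigma(P^+\times Q^+)$. Spread each mass $\lambda(P,Q)$ over $P^+\times Q^+$ in proportion to $\sigma$. We obtain a measure $\omega$ with
\[
\|\omega\|\ge\eps/4,\qquad d\omega\lesssim\theta^{-1}f(x)g(y)\,d\sigma .
\]
Apply Proposition~\ref{prop:cover} to $f,g$ with $w=\rho$. It gives
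\begin{align*}
\omega(Y)&\lessapprox\theta^{-1}\big((N\rho)^{-1}+\rho^{1/2}\theta^2\big)=2R^{-\eta}\eps,\\
\omega(X\cup X^\star)&\lessapprox\theta^{-1}\cdot R^{\eta/2}\theta^2\cdot\rho^{1/2}=R^{-\eta/2}\eps .
\end{align*}
So one of the blocks has $\omega$-measure $\gtrapprox\eps N^{-2}$. By \eqref{engulf}, $I(C'\rho)\gtrapprox\eps N^{-2}$, as required.

Now let $\rho=1$. Since $\cT(f,g)\gtrsim\eps\theta$ and $\|f\|_2\|g\|_2\lesssim\theta^2$, \eqref{highlow} gives $\iint_{|\phi|\le1}fg\gtrsim\eps\theta$. The sets $X,X^\star,Y$ contribute $\lessapprox R^{-\eta/2}\eps\theta$ to this integral. So one of the blocks satisfies $\int_Uf\cdot\int_{U^\star}g\gtrapprox\eps\theta N^{-2}$. Since $\theta^2|P^+|\lesssim|E\cap P|$ and $\theta^2|Q^+|\lesssim|F\cap Q|$, \eqref{engulf} gives $\Pi(C')\gtrapprox\eps\theta N^{-2}$. This proves \eqref{goal} in the first case.

\subsection{Large rectangles}
Suppose that the pairs with $\max(w_P,w_Q)=w_*$ contribute at least $\eps/4$. For grid rectangles $P_0,Q_0$ of height $w_*$, let $\lambda_0(P_0,Q_0)$ be the sum of $\lambda(P,Q)$ over those of these pairs which lie in $P_0\times Q_0$. Spread this mass uniformly over $(E\cap P_0)\times(F\cap Q_0)$. By \eqref{light}, we obtain a measure $\omega$ on $\{|\phi|\le\rho\}$ with
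\[
\|\omega\|\ge\eps/4,\qquad d\omega\lesssim(\theta w_*)^{-1}\chi_E(x)\chi_F(y)\,dx\,dy .
\]
If half of $\omega$ is carried by $N_0$ $C\rho$-blocks, then these bounds and \eqref{engulf} give
\begin{equation}\label{N0}
I(C'\rho)\gtrsim\eps/N_0,\qquad\Pi(C\rho)\gtrsim\eps\theta w_*/N_0 .
\end{equation}

Assume first that $\min(\tilde r,\tilde s)\le R^\eta$, say $\tilde s\le R^\eta$. By \eqref{grid} and \eqref{rs} we may take
\[
N_0\sim(1+\tilde r)(1+\tilde s)(1+\tilde r\tilde s)\lesssim R^{2\eta}\eps^{-4}\rho^{-1}.
\]
For $\rho=1$, \eqref{rs} also gives
\[
N_0/w_*\sim(r+r^{-1})(s+s^{-1})(1+rs)\lesssim R^{2\eta}\eps^{-4}.
\]
Thus \eqref{N0} implies \eqref{goal}.

Assume finally that $\tilde r,\tilde s>R^\eta$, so that $w_*=\rho/6$. Apply Proposition~\ref{prop:cover} to $\chi_E,\chi_F$ with $w=\rho$. By \eqref{Ynear}, $\omega(Y)\lessapprox(\theta\rho N)^{-1}=R^{-\eta}\eps$.

To bound $\omega(X)$, choose a point $y(Q_0)$ uniformly at random in each $F\cap Q_0$ of positive measure. Then $\omega(X)$ is at most the expected sum of $\lambda_0(P_0,Q_0)$ over the pairs for which $P_0\times\{y(Q_0)\}$ meets $X$. For each $Q_0$, the bases of these rectangles $P_0$ lie in $\lessapprox1$ intervals of length $O(\sqrt\rho)=O(R^{-\eta}r)$. By \eqref{twoends}, $\omega(X)\lessapprox R^{-\eta^2}\eps$. The same bound holds for $X^\star$.

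Hence \eqref{N0} holds with $N_0\lessapprox N^2$, which implies \eqref{goal}. The proof of Proposition~\ref{prop:local} is complete. \qed

\section{Verification of sharpness}\label{sec:examples}

We keep the coordinates of \S\ref{sec:norm}, and let $\eps$ denote the ratio $\cT(E,F)/(|E||F|)^{d/(d+1)}$. It is enough to compute it up to constant factors.

\subsection{A sparse set}
Let $0<\lambda\le1$ and let $L$ be very large. Let $W$ be the set of $a\in[-1,1]^n$ for which the fractional part of $La_1$ is at most $\lambda$. Then $|W\cap K|\le\lambda|K|+O(1/L)$ for every convex $K$. Take
\[
E=W\times[-1,1],\qquad F=[-1,1]^n\times[-d,d].
\]
Then $T\chi_F=2^n$ on $E$, so $\cT(E,F)\sim|E|\sim\lambda$ and $\eps\sim\lambda^{1/(d+1)}$. For any dual pair, up to errors $O(1/L)$,
\[
|E\cap B|\le\lambda|B|,\qquad\cT(E\cap B,F\cap B^\star)\lesssim\lambda\rho^d\sim\lambda(|B||B^\star|)^{d/(d+1)}.
\]
Let $L\to\infty$. The second inequality gives $\Theta_d\lesssim\eps^d\tau^{2d/(d+1)}$. The first gives $\Theta_d\lesssim\eps^{d+1}\tau$, $A_d\ge d+1$, $\delta_d\le1/(d+1)$, and the optimality of Theorem~\ref{thm:one}.

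\subsection{Distant copies}
Let $(E_0,F_0)$ be the preceding pair with $\lambda=1$, and put
\[
E=\bigcup_{j=1}^N(E_0+jLe_d),\qquad F=\bigcup_{j=1}^N(F_0-jLe_d).
\]
For large $L$ we have $|E|\sim|F|\sim\cT(E,F)\sim N$, so $\eps^\gamma\sim1/N$. Suppose that a convex set $B$ meets two copies of $E_0$. Then it contains $\gtrsim L$ disjoint homothetic images, of ratio at least $\frac12$, of its intersection with any one copy. So for every convex $B$, $|E\cap B|\lesssim1+N|B|/L$. The same holds for $F$. Letting $L\to\infty$, we find that $\Theta_d\lesssim\eps^\gamma$ for every $\tau$, and that $\delta_d\le1/(2\gamma)$. In particular $\delta_2\le\frac16$.

\begin{remark}
A variant of \eqref{A} is stated in \cite{christ} just after Theorem 1.2, in which a dual pair of relative size $C\eps^{-A}$ captures a fraction of the incidences independent of $\eps$. This example shows that the fraction cannot exceed $C\eps^\gamma$. Conversely, Lemma~\ref{lem:localize} and Remark~\ref{rem:rescale} give $\Theta_d(\eps,\tau)\gtrsim\eps^{\gamma+\eta}$ for $\tau\ge\eps^{-C(\eta)}$.
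\end{remark}

\subsection{A lattice}
Let $d=2$, $M\ge1$ and $0<w\le1$. Write $Z(L,h)$ for the $h$-neighborhood of $\mathbb Z\cap[-L,L]$. With $W=Z(M,w/M)$, take
\[
E=W\times Z(M^2,w),\qquad F=W\times Z(2M^2,4w).
\]
If $(a,u)\in E$ and $b\in W$, then $(b,ab-u)\in F$. Therefore
\[
|E|\sim|F|\sim M^2w^2,\qquad\cT(E,F)\sim M^2w^3,\qquad\eps\sim M^{-2/3}w^{1/3}.
\]
A dual pair with $r_1=r$ and $r_1^\star=s$ has $|B|\sim r^2s$ and $|B^\star|\sim rs^2$. It confines $a$ and $b$ to intervals of lengths $2r$ and $2s$, and, for each $a$, it confines $u$ to an interval of length $rs$. The fraction of the incidences which it captures is thus
\begin{equation}\label{fraction}
\lesssim M^{-4}\min(M,1+r)\min(M,1+s)(1+rs).
\end{equation}

Given $\eps^3\le\tau\le\eps^{-3/2}$, take $M=\eps^{-1}\tau^{-1/6}$ and $w=\eps\tau^{-1/3}$. Then $|E|\sim|F|\sim1/\tau$, so the dual pairs in the definition of $\Theta_2$ have $r\sim s\sim1$. By \eqref{fraction}, $\Theta_2\lesssim M^{-4}=\eps^4\tau^{2/3}$. With the first two examples, this completes the proof of Theorem~\ref{thm:plane}.

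Finally take $w=M^{-5/8}$, so that $\eps\sim M^{-7/8}$. The constraints in \eqref{A} force $r^2s,\ rs^2\lesssim M^{3/4}$, and hence $(rs)^2\lesssim M$. By symmetry of \eqref{fraction}, assume that $r\ge s$. The product of its last three factors is $\lesssim(rs)^2$ if $s\ge1$, is $\lesssim r^2s$ if $s<1\le rs$, and is $\lesssim M$ if $rs<1$. In every case the fraction is $O(M^{-3})=O(\eps^{24/7})$. Hence $A_2\ge\frac{24}7$, which completes the proof of Corollary~\ref{cor:A}.

\end{document}
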